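\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\case}[1]{\bigskip\noindent(\textbf{Case #1})\ }

\title{Galois groups of the basic hypergeometric equations:\\ a short algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \textit{We give a short algebraic proof of Roques's
classification of the Galois groups of the basic hypergeometric equations. It
covers all parameters, resonant or not, and corrects the classification on one
exceptional family.}

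\bigskip

Throughout, $q$ is a nonzero complex number which is not a root of unity. This
includes the classical range $0<|q|<1$. For $x,y\in\C^*$ we write $x\equiv y$ if
$x/y\in q^\Z$.

\section{Heine's series and equation}

The Galois groups of Gauss's differential equation and of its higher order
analogues are described in \cite{BH,Ka}. The corresponding $q$-difference problem
starts from Heine's series
\[
{}_2\phi_1(a,b;c;z)=\sum_{n\ge0}\frac{(a;q)_n(b;q)_n}{(q;q)_n(c;q)_n}\,z^n,
\qquad (x;q)_n=\prod_{k=0}^{n-1}(1-xq^k).
\]
Put $\sigma y(z)=y(qz)$ and, for $a_1,a_2,c_1,c_2\in\C^*$,
\[
L=P(\sigma)-zQ(\sigma),\quad P(X)=(1-c_1X)(1-c_2X),\quad Q(X)=(1-a_1X)(1-a_2X).
\]
The \textit{basic hypergeometric equation}, which the series satisfies, is $Ly=0$ with
\begin{equation}\label{heine}
(a_1,a_2;c_1,c_2)=(a,b;1,c/q).
\end{equation}
For the column vector $Y=(y,\sigma y)$, the equation $Ly=0$ reads $\sigma Y=AY$, where
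\[
A=\mat{0}{1}{-\mu}{\lambda},\qquad
\lambda=\frac{c_1+c_2-(a_1+a_2)z}{c_1c_2(1-\rho z)},\qquad
\mu=\frac{h}{c_1c_2},
\]
\[
h=\frac{1-z}{1-\rho z},\qquad \rho=\frac{a_1a_2}{c_1c_2}.
\]
Notice that $(1-\rho z)A$ and $(1-z)A^{-1}$ are polynomial matrices, that $A(0)$
has eigenvalues $1/c_1,1/c_2$, and that $A(\infty)$ has eigenvalues $1/a_1,1/a_2$.

Roques \cite{R1} determined the Galois group $G$ of this system over $\C(z)$ in
all non-resonant cases, that is, when neither $a/b$ nor $c/q$ equals $q^n$ with
$n\in\Z\setminus\{0\}$. His proof rests on Sauloy's density theorem \cite{Sa}, on
the Barnes--Mellin--Watson connection formula and on theta function identities,
with limiting arguments for the logarithmic cases. Some of the groups had been
found by Hendriks \cite{He}, by an algorithm based on two Riccati equations (see
also \cite{AZ}), and by Andr\'e \cite{An}, by specialization. Roques later studied
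equations of higher order \cite{R2,R3}.

We prove the whole classification from the foundations of Picard--Vessiot theory,
without local solutions, connection matrices or a density theorem. Clearing
denominators and applying the operators $1-x\sigma$ tells us which characters
occur on $G$-stable lines. This decides both reducibility and splitting. For an
irreducible equation, one comparison of leading terms then gives either
$G\supset\SL_2(\C)$ or the shape of $G$. The logarithmic cases need no treatment
of their own.

Several ingredients are due to others, although we prove them here. Shifting
parameters by contiguity, and recognizing induced equations by the invariance of
their exponents under a twist, are ideas from \cite{BH,Ka}. Their $q$-analogues
and the irreducibility criterion are due to Roques (\cite[Proposition 1]{R2},
\cite{R3}). Lemma \ref{finite} is a form of \cite[Proposition 12.2]{PS}; see also
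\cite{He}. The divisibility argument in Proposition \ref{lines} is akin to the one
used to find $q$-hypergeometric solutions in \cite{APP}. Our contribution is the
short route from these ideas to the complete list, with one splitting criterion
for all parameters.

Section 2 contains the tools. The classification consists of Theorems
\ref{large} and \ref{dihedral} in Section 3 (irreducible equations) and Theorems
\ref{triangular} and \ref{unipotent} in Section 4 (reducible equations). A final
remark matches them with the statements of \cite{R1}.

\section{Galois theory for $q$-difference equations}

\subsection{Picard--Vessiot rings}

Let $K=\C(z)$. Given finitely many systems $\sigma Y=BY$ with $B\in\GL_n(K)$, let
$R$ be the Picard--Vessiot ring of their direct sum. It is a $K$-algebra to which
$\sigma$ extends as an automorphism, it has no $\sigma$-stable ideals except $0$
and $R$, and it is generated by the entries of fundamental matrices and of their
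inverses. Let $\Pi$ be the group of $K$-automorphisms of $R$ commuting with
$\sigma$. We use the following general facts \cite[Chapter 1]{PS}.
\begin{itemize}
\item[(F1)] $\Pi$ is a linear algebraic group acting rationally on $R$. The ring
$R$ is reduced, $R^\sigma=\C$ and $R^\Pi=K$. If $\Pi^\circ$ is the identity
component, $R^{\Pi^\circ}$ is finite-dimensional over $K$.
\item[(F2)] The solutions in $R^n$ of each system form an $n$-dimensional
representation of $\Pi$ over $\C$. The image of $\Pi$ is the Galois group of that
system, whatever the other systems are.
\item[(F3)] Subrepresentations come from subsystems. In particular, a
$\Pi$-stable line of solutions is spanned by some $ew$, where $w\in K^n$, $e\in R$
and $\sigma e=re$ with $r\in K^*$.
\end{itemize}
Each argument below involves finitely many equations, and we take $R$ large enough
for all of them. We write $V=V(a_1,a_2;c_1,c_2)$ for the kernel of $L$ in $R$, so
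that $G$ is the image of $\Pi$ in $\GL(V)$. The space $V$ is symmetric in
$a_1,a_2$ and in $c_1,c_2$.

\subsection{Characters}

Suppose that $\sigma e=re$ with $r\in K^*$ and $0\ne e\in R$. The ideal $eR$ is
$\sigma$-stable, so $e$ is a unit. The formula $[r](g)=g(e)/e$ defines a character
$[r]:\Pi\to\C^*$. We have $[rr']=[r][r']$, and $[r]=1$ if and only if
$r=\sigma f/f$ for some $f\in K^*$. Since $\det A=\mu$, the determinant of the
representation $V$ is $[\mu]$.

\begin{lem}\label{char}
The character $[h]$ depends only on $\rho$ modulo $q^\Z$. For $x\in\C^*$ and
$k\in\Z$, we have $[xh^k]=1$ if and only if $x\equiv1$ and, in addition, $k=0$ or
$\rho\equiv1$.
\end{lem}

\begin{proof}
Replacing $\rho$ by $q\rho$ divides $h$ by $\sigma f/f$, where $f=1-\rho z$. Also
$h=1$ when $\rho=1$, and $q=\sigma(z)/z$. This proves the first assertion and the
sufficiency. Conversely, any $\sigma f/f$ takes a value in $q^\Z$ at $0$, and has
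as many zeros as poles on $q^\Z$.
\end{proof}

The image of $[x]$ is therefore the group $\Gamma(x)$ of $n$-th roots of unity if
$x$ has finite order $n$ in $\C^*/q^\Z$, and is $\Gamma(x)=\C^*$ otherwise. The
image of $[xh]$ is $\Gamma(x)$ if $\rho\equiv1$, and $\C^*$ if $\rho\not\equiv1$.

\begin{lem}\label{finite}
As a representation of $\Pi$, the ring $R^{\Pi^\circ}$ is a direct sum of
characters of the form $[\varepsilon]$ with $\varepsilon\in\C^*$.
\end{lem}

\begin{proof}
By (F1), this ring is a finite product of finite field extensions of $K$. Some
power $\sigma^t$, $t\ge1$, preserves each factor. The branch points of a factor
form a finite set invariant under $z\mapsto q^tz$, hence lie in $\{0,\infty\}$. So
the factor is $\C(z^{1/m})$ for some $m$, and $\sigma^t$ multiplies $z^{1/m}$ by a
constant. Thus $R^{\Pi^\circ}$ is spanned over $K$ by eigenvectors of the
$\C$-linear map $\sigma^t$. Each of these is a sum of eigenvectors of $\sigma$,
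since $X^t-\kappa$ has simple roots for $\kappa\neq0$. Finally, if
$\sigma e=\varepsilon e$, then $\Pi$ acts on $Ke$ by $[\varepsilon]$.
\end{proof}

\subsection{Contiguity and stable lines}

For $i,j\in\{1,2\}$ we put $i'=3-i$, $j'=3-j$ and
\[
s_{ij}=\begin{cases}
+1&\text{if } a_i/c_j\in\{q,q^2,q^3,\dots\},\\
-1&\text{if } a_i/c_j\in\{1,q^{-1},q^{-2},\dots\},\\
\phantom{+}0&\text{if } a_i\not\equiv c_j.
\end{cases}
\]

\begin{lem}\label{contig}
There are morphisms of representations
\begin{align*}
1-a_1\sigma&:V(a_1,a_2;c_1,c_2)\longrightarrow V(qa_1,a_2;c_1,c_2),\\
1-c_1\sigma&:V(a_1,a_2;c_1,c_2)\longrightarrow V(a_1,a_2;c_1/q,c_2).
\end{align*}
Write either of them as $1-x\sigma$. If $x\in\{a_1,a_2\}\cap\{c_1,c_2\}$, its
kernel is a line with character $[1/x]$. Otherwise it is bijective. In particular,
multiplying one parameter by $q^{\pm1}$ preserves the isomorphism class of $V$,
provided that no $s_{ij}$ changes.
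\end{lem}

\begin{proof}
The operator identity $(1-x\sigma)z=z(1-qx\sigma)$ gives
\begin{align*}
L(qa_1,a_2;c_1,c_2)\,(1-a_1\sigma)&=(1-a_1\sigma)\,L,\\
L(a_1,a_2;c_1/q,c_2)\,(1-c_1\sigma)&=(1-c_1q^{-1}\sigma)\,L,
\end{align*}
so the maps are well defined. If $\sigma e=e/x$ and $e\ne0$, then
$Le=(P(1/x)-zQ(1/x))e$, which vanishes exactly when $P(1/x)=Q(1/x)=0$. This
determines the kernel. For the last assertion, each of the two steps multiplies
two of the ratios $a_i/c_j$ by $q$, and a sign changes exactly when one of these
two ratios was $1$.
\end{proof}

\begin{prop}\label{lines}
The characters of the stable lines of $V$ are exactly the following:
\[
[1/c_j]\ \text{ for each $(i,j)$ with } s_{ij}=-1,\qquad
[h/c_{j'}]\ \text{ for each $(i,j)$ with } s_{ij}=+1.
\]
In particular, $V$ is irreducible if and only if all the $s_{ij}$ vanish.
\end{prop}

\begin{proof}
Take a stable line, spanned by $ew$ as in (F3). Its character is $[r]$, and
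\[
Aw=r\,\sigma w.
\]
After moving a rational factor from $w$ to $e$, we may assume that the entries of
$w$ are coprime polynomials. Let $n$ be the larger of their degrees. Comparing
leading terms at $0$ and at $\infty$, we see that $r$ is finite and nonzero at
both points, and that
\begin{equation}\label{ends}
r(0)\in\{1/c_1,1/c_2\},\qquad q^nr(\infty)\in\{1/a_1,1/a_2\}.
\end{equation}
The vectors
\[
(1-\rho z)\,r\,\sigma w=(1-\rho z)Aw,\qquad (1-z)\,r^{-1}w=(1-z)A^{-1}\sigma w
\]
are polynomial. By coprimality, so are the scalars $(1-\rho z)r$ and $(1-z)/r$.
Both have degree one, and their product is $(1-\rho z)(1-z)$. Hence $r$ is a
constant or a constant multiple of $h$.

If $r$ is constant, \eqref{ends} gives $r=1/c_j$ and $a_i/c_j=q^{-n}$ for some
$i,j$, so $s_{ij}=-1$. If $r$ is not constant, then $n\ge1$, because the first row
of $Aw=r\,\sigma w$ reads $w_2=r\,\sigma w_1$. Now \eqref{ends} gives $r=h/c_{j'}$
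and $q^nc_j/(a_1a_2)=1/a_{i'}$ for some $i,j$. Thus $a_i/c_j=q^n$ and $s_{ij}=+1$.

Conversely, let $a_i=q^nc_j$ with $n\in\Z$. Let $V_m$ be the space obtained on
replacing $a_i$ by $q^mc_j$, so that $V=V_n$. Every $V_m$ has determinant $[\mu]$,
by Lemma \ref{char}. Hence each map $V_m\to V_{m+1}$ of Lemma \ref{contig} either
is bijective, or has as kernel a line with character $[1/c_j]$ and as image a line
with character $[\mu c_j]=[h/c_{j'}]$. The map $V_0\to V_1$ is not bijective. If
$n\le0$, take the kernel of the first non-bijective map in $V_n\to\dots\to V_1$.
If $n\ge1$, take the image of the last non-bijective map in $V_0\to\dots\to V_n$.
The intervening isomorphisms carry this line to the required line of $V$.
\end{proof}

\section{The Galois groups: irreducible cases}

We now take the parameters \eqref{heine}. Thus $\rho\equiv ab/c$ and
$[\mu]=[h/c]$. In this section we assume that
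\[
a,\ b,\ a/c,\ b/c\notin q^\Z,
\]
which by Proposition \ref{lines} means that $V$ is irreducible. The answer depends
on the condition
\begin{equation}\label{star}
c\equiv a/b,\qquad c^2\equiv1,\qquad c\not\equiv1.
\end{equation}
Let $N\subset\GL_2(\C)$ be the group of diagonal and antidiagonal matrices. Let
$\sgn$ be its character equal to $1$ on the former and to $-1$ on the latter, and
let $D=\{\diag(t,t^{-1}):t\in\C^*\}$.

\begin{prop}\label{small}
If $G$ does not contain $\SL_2(\C)$, then \eqref{star} holds. Moreover, in a
suitable basis, $D\subset G\subset N$, and $\sgn$ induces the character $[c]$ on $\Pi$.
\end{prop}

\begin{proof}
The derived group of $G^\circ$ is a proper connected subgroup of $\SL_2(\C)$. It
has dimension at most two, so it is solvable, and so is $G^\circ$. By the
Lie--Kolchin theorem $G^\circ$ preserves a line, and hence all translates of that
line by $G$. There are at least two of these, so $G^\circ$ is diagonal in some
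basis of $V$. Let $Y\in\GL_2(R)$ be the corresponding fundamental matrix. We use
the same letter for $g\in\Pi$ and for its matrix, so that $g(Y)=Yg$.

Let $W$ be the space of complex $2\times2$ matrices of trace zero commuting with
$G^\circ$. It contains $\diag(1,-1)$. The group $\Pi$ acts on $W$ by conjugation,
and $J\mapsto YJY^{-1}$ embeds $W$ equivariantly in the matrices over
$R^{\Pi^\circ}$. By Lemma \ref{finite}, $W$ has a basis of matrices $J$ each of
which satisfies
\begin{equation}\label{twist}
gJg^{-1}=[\varepsilon](g)\,J\qquad(g\in\Pi)
\end{equation}
for some $\varepsilon\in\C^*$. The kernel of such a $J$ is stable, so $J$ is
invertible, and taking determinants gives $\varepsilon^2\equiv1$. As $J$ is not
scalar, Schur's lemma gives $\varepsilon\not\equiv1$.

Let $\sigma e=\varepsilon e$, $e\neq0$. The matrix $T=e^{-1}YJY^{-1}$ is fixed by
$\Pi$, so it has entries in $K$. It satisfies
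\[
\varepsilon\,\sigma(T)A=AT.
\]
If $z^kT_0$ is its leading term at $0$, then $\varepsilon q^kT_0A(0)=A(0)T_0$.
Since $T_0\ne0$, the matrices $\varepsilon q^kA(0)$ and $A(0)$ share an
eigenvalue. So $\varepsilon$ is congruent to $1$, $c$ or $1/c$, and as
$\varepsilon$ has order two modulo $q^\Z$, we get $\varepsilon\equiv c$. The same
argument at $\infty$ gives $\varepsilon\equiv a/b$. This proves \eqref{star}.

All our basis vectors therefore have the same character $[c]$. For any two of
them, $J^{-1}J'$ commutes with $G$ and so is scalar. Hence $W=\C\diag(1,-1)$, and
\eqref{twist} says that $G\subset N$ and $\sgn=[c]$. Also $G^\circ$ is not scalar,
since otherwise $W$ would have dimension three. The commutators of a fixed
antidiagonal element of $G$ with the elements $\diag(x,y)$ of $G^\circ$ are the
matrices $\diag(y/x,x/y)$. They form a nontrivial connected algebraic subgroup of
$D$, which must be $D$.
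\end{proof}

\case{1} $V$ is irreducible and \eqref{star} fails.

\begin{theo}\label{large}
In Case 1:
\begin{itemize}
\item if $ab\not\equiv c$, then $G=\GL_2(\C)$;
\item if $ab\equiv c$, then $G=\{g\in\GL_2(\C):\det g\in\Gamma(c)\}$.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition \ref{small}, $G\supset\SL_2(\C)$, and $\det G$ is the image of $[h/c]$.
\end{proof}

\case{2} $V$ is irreducible and \eqref{star} holds.

\begin{theo}\label{dihedral}
In Case 2, in a suitable basis:
\begin{itemize}
\item if $ab\not\equiv c$, then $G=N$;
\item if $ab\equiv c$, then $G=D\cup\mat{0}{1}{1}{0}D\simeq\mathrm O_2(\C)$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\sigma e=ce$, $e\ne0$. Then $eV=V(a_1/c,a_2/c;c_1/c,c_2/c)$. By \eqref{star},
these four parameters are congruent to $a_2,a_1,c_2,c_1$ respectively. All the
$s_{ij}$ vanish, so Lemma \ref{contig} gives an isomorphism of representations
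$eV\to V$. Composing it with multiplication by $e$, we get $J\in\GL(V)$ satisfying
\eqref{twist} with $\varepsilon=c$. If $G$ contained $\SL_2(\C)$, which has no
nontrivial character, then $J$ would be scalar and $[c]$ would be trivial. So
Proposition \ref{small} applies: $G$ lies in $N$ and contains both $D$ and an
antidiagonal matrix.

If $ab\not\equiv c$, then $\det G=\C^*$, so $G$ has dimension two and $G=N$. If
$ab\equiv c$, then $[\mu]=[1/c]=[c]$, so $\det=\sgn$ on $G$. The subgroup of $N$
defined by this equation is the one in the statement. It contains $D$ with index
two, hence equals $G$.
\end{proof}

\noindent\textbf{Remark.} The second alternative corrects Theorem 4 of the arXiv
version of \cite{R1}, which gives $G=N$ without assuming $ab\not\equiv c$. The
parameters $a=-b=q^{1/2}$, $c=-q$ satisfy the hypotheses of that theorem. For them
$\det A=-(1-z)/(1-qz)$, so $((1-z)\det Y)^2$ is a constant, and
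$\det G\subset\{\pm1\}$.

\section{The Galois groups: reducible cases}

We now assume that some $s_{ij}$ is nonzero, and we put
\[
\delta=s_{11}-s_{12}-s_{21}+s_{22}.
\]
The four signs are those of $a$, $aq/c$, $b$ and $bq/c$, in this order. We shall
see that $V$ is a direct sum of two stable lines if and only if $\delta=\pm2$.

\case{3} $V$ is reducible and $a,b,c$ do not all lie in $q^\Z$.

\medskip

Choose $(i,j)$ with $s_{ij}\ne0$. Put $H=\Gamma(c_j)$. Put $H'=\C^*$ if
$ab\not\equiv c$, and $H'=\Gamma(c_{j'})$ if $ab\equiv c$. Here
$\Gamma(c_1)=\{1\}$ and $\Gamma(c_2)=\Gamma(c)$.

\begin{theo}\label{triangular}
In Case 3, in a suitable basis:
\begin{itemize}
\item if $\delta=\pm2$, then $G=\mat{H}{0}{0}{H'}$;
\item if $\delta\ne\pm2$ and $s_{ij}=-1$, then $G=\mat{H}{\C}{0}{H'}$;
\item if $\delta\ne\pm2$ and $s_{ij}=+1$, then $G=\mat{H}{0}{\C}{H'}$.
\end{itemize}
\end{theo}

\begin{proof}
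By Proposition \ref{lines}, $G$ is triangular with diagonal characters
$\chi=[1/c_j]$ and $\chi'=[h/c_{j'}]$. It is upper triangular if $s_{ij}=-1$, and
lower triangular if $s_{ij}=+1$. The two characters are distinct: otherwise Lemma
\ref{char} gives $ab\equiv c\equiv1$, and then $a_i\equiv c_j$ forces
$a\equiv b\equiv1$.

The image of $(\chi,\chi')$ is $H\times H'$. If $ab\equiv c$, this holds because
one of the two characters is trivial. If $ab\not\equiv c$, it holds because
$\chi^m\chi'^n=1$ forces $n=0$, and a closed subgroup of a torus is defined by the
characters which are trivial on it.

If $G$ contains a unipotent matrix other than the identity, it contains the whole
unitriangular group. If not, $G$ embeds in $H\times H'$, so it is commutative. It
then preserves the two eigenlines of any element on which $\chi\neq\chi'$, and is
diagonalizable. It remains to show that $\chi$ and $\chi'$ both occur on stable
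lines if and only if $\delta=\pm2$.

We read this off from Proposition \ref{lines}. At most two signs are nonzero,
since three would give $a\equiv b\equiv c\equiv1$. If $s_{ij}$ is the only one,
then only one character occurs, and $\delta=\pm1$. Suppose that there is a second
one, $s_{kl}$.
\begin{itemize}
\item If $k=i$ or $l=j$, then $c_l\equiv c_j$. So $s_{kl}=-1$ contributes $\chi$
and $s_{kl}=+1$ contributes $\chi'$. Both characters occur exactly when
$s_{kl}=-s_{ij}$.
\item If $(k,l)=(i',j')$, then $\rho\equiv1$ and $[h]=1$. So $s_{kl}=-1$
contributes $\chi'$ and $s_{kl}=+1$ contributes $\chi$. Both occur exactly when
$s_{kl}=s_{ij}$.
\end{itemize}
In each situation the condition is equivalent to $\delta=\pm2$.
\end{proof}

\case{4} $a,b,c\in q^\Z$.

\begin{theo}\label{unipotent}
In Case 4, $G$ is trivial if $\delta=\pm2$. Otherwise $G=\mat{1}{\C}{0}{1}$ in a
suitable basis.
\end{theo}

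\begin{proof}
By Proposition \ref{lines} and Lemma \ref{char}, $G$ is unitriangular. So it is
one of the two groups, and it is trivial exactly when $V\subset K$. Write
$a_i=q^{\alpha_i}$ and $c_j=q^{\gamma_j}$, renumbered so that
$\alpha_1\le\alpha_2$ and $\gamma_1\le\gamma_2$. This does not affect $|\delta|$.
By Lemma \ref{contig}, we may move the exponents by unit steps as long as no
$s_{ij}$ changes.

If the two columns of $(s_{ij})$ are equal, then $\delta=0$ and we may lower
$\gamma_2$ to $\gamma_1$. The order $k$ at $0$ of a nonzero rational solution
satisfies $P(q^k)=0$, so $k=-\gamma_1$. But a two-dimensional subspace of $K$ has
nonzero elements of different orders. Hence $V\not\subset K$. If the two rows are
equal, then $\delta=0$, and we argue in the same way at $\infty$, with $Q$ and the
$\alpha_i$. This already covers the non-resonant equations.

Otherwise some $\alpha_i$ lies in $(\gamma_1,\gamma_2]$ and some $\gamma_j$ lies in
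$[\alpha_1,\alpha_2)$. This leaves two possibilities.
\begin{itemize}
\item $\alpha_1\le\gamma_1<\alpha_2\le\gamma_2$, and $\delta=-2$. Raise each
$\alpha_i$ to $\gamma_i$. Then $Ly=(1-z)P(\sigma)y$, and $V$ is spanned by
$z^{-\gamma_1}$ and $z^{-\gamma_2}$.
\item $\gamma_1<\alpha_1\le\gamma_2<\alpha_2$, and $\delta=2$. Lower each
$\alpha_i$ to $\gamma_i+1$. Then $Ly=P(\sigma)((1-z)y)$, and $V$ is spanned by
$z^{-\gamma_1}/(1-z)$ and $z^{-\gamma_2}/(1-z)$.
\end{itemize}
In both, $V\subset K$.
\end{proof}

\noindent\textbf{Remark (comparison with \cite{R1}).} Let $0<|q|<1$. The groups in
\cite{R1} are defined by Sauloy's fibre functor. As observed there, they agree
with the Picard--Vessiot groups up to conjugation, since any two complex fibre
functors on the Tannakian category generated by the equation are isomorphic
\cite{De}. The cases correspond as follows.
\begin{center}
\begin{tabular}{l|l}
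In \cite{R1} (with the analogous cases indicated there)&Here\\ \hline
Cases 1, 2, 6, 9 (Theorems 2, 3, 7, 10)&Theorem \ref{large}\\
Case 3 (Theorem 4, corrected as above)&Theorem \ref{dihedral}\\
Cases 4, 5, 7, 8 (Theorems 5, 6, 8, 9)&Theorem \ref{triangular}\\
Case 10 (Theorem 11)&Theorem \ref{unipotent}
\end{tabular}
\end{center}
If $c=uq^\gamma$ with $|u|=1$ and $\gamma$ real, then $c^n\equiv1$ exactly when
$u^n=e^{2\pi i\gamma n}=1$. So $\Gamma(c)$ is the Zariski closure of
$\langle u,e^{2\pi i\gamma}\rangle$, and the second group of Theorem \ref{large}
is the closure of $\langle\SL_2(\C),\sqrt u\,I,e^{\pi i\gamma}I\rangle$. These are
the forms used in \cite{R1}.

One can also recover the bases used there. Sauloy's functor at $0$ replaces a
non-resonant system by a constant matrix $\Lambda$, a Jordan form of its value at
$0$. A morphism becomes a Laurent polynomial $\sum S_kz^k$ with
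$q^kS_k\Lambda=\Lambda'S_k$, evaluated at a base point \cite{Sa}. Hence a stable
line as in Proposition \ref{lines} becomes the eigenline of $\Lambda$ for $r(0)$.
This fixes the triangular groups as groups of matrices. In our Case 2, $J$ must
exchange the eigenlines of $\Lambda=\diag(1,q/c)$, so it is antidiagonal. Its
eigenvectors, which form the basis of Theorem \ref{dihedral}, are then
proportional to $(1,\pm C)$ for some $C\in\C^*$, as in \cite{R1}. The groups of
Theorem \ref{large} do not depend on the basis.

\begin{thebibliography}{99}

\bibitem{APP} S. A. Abramov, P. Paule and M. Petkov\v sek, $q$-Hypergeometric
solutions of $q$-difference equations, \textit{Discrete Math.} 180 (1998), 3--22.

\bibitem{An} Y. Andr\'e, Diff\'erentielles non commutatives et th\'eorie de Galois
diff\'erentielle ou aux diff\'erences, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4)
34 (2001), 685--739.

\bibitem{AZ} C. E. Arreche and Y. Zhang, Computing differential Galois groups of
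second-order linear $q$-difference equations, arXiv:2009.14026.

\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function
${}_nF_{n-1}$, \textit{Invent. Math.} 95 (1989), 325--354.

\bibitem{De} P. Deligne, Cat\'egories tannakiennes, in \textit{The Grothendieck
Festschrift}, Vol. II, Birkh\"auser, 1990, 111--195.

\bibitem{He} P. A. Hendriks, An algorithm for computing a standard form for
second-order linear $q$-difference equations, \textit{J. Pure Appl. Algebra}
117/118 (1997), 331--352.

\bibitem{Ka} N. M. Katz, \textit{Exponential sums and differential equations},
Annals of Mathematics Studies 124, Princeton University Press, 1990.

\bibitem{PS} M. van der Put and M. F. Singer, \textit{Galois theory of difference
equations}, Lecture Notes in Mathematics 1666, Springer, 1997.

\bibitem{R1} J. Roques, Galois groups of the basic hypergeometric equations,
\textit{Pacific J. Math.} 235 (2008), 303--322. Statements and numbering are
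quoted from arXiv:0709.3275.

\bibitem{R2} J. Roques, Galois groups of the Lie-irreducible generalized
$q$-hypergeometric equations of order three with $q$-real parameters: an approach
using a density theorem, arXiv:0711.3513.

\bibitem{R3} J. Roques, Generalized basic hypergeometric equations,
\textit{Invent. Math.} 184 (2011), 499--528.

\bibitem{Sa} J. Sauloy, Galois theory of Fuchsian $q$-difference equations,
\textit{Ann. Sci. \'Ecole Norm. Sup.} (4) 36 (2003), 925--968.

\end{thebibliography}

\end{document}
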